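\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Main Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Corr}{Corr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Gys}{Gys}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
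\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\sh}[1]{\langle #1\rangle}

\title[Unconditional automorphic commutator relations]
{Unconditional automorphic commutator relations\\ for affine $G$-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14D24; Secondary 11F67, 14E18, 14F20}
\keywords{Relative Langlands program, automorphic commutator relation,
Plancherel algebra, arc spaces, formal gluing}

\begin{document}

\begin{abstract}
We prove the automorphic commutator relation of Liu and Wang for every affine
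$G$-scheme $X$ of finite type, with no hypothesis on its singularities or on
its Plancherel algebra. Liu's theorem requires that $X$ be smooth and that the
local commutator be uniquely divisible by $\hbar$. We replace division by
$\hbar$ with a canonical bracket, constructed on Liu's stack of formal
multidisks. The new inputs are a purity theorem for colliding arcs in a
singular scheme, deduced from formal gluing in \'etale cohomology, and a
K\"unneth splitting of the excision sequence. For smooth $X$ we also show that
the Plancherel algebra is free over $k[\hbar]$, so the assumptions of the
original conjecture always hold. For singular $X$ they can fail: we exhibit
commuting local classes whose global correspondences do not commute.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

\subsubsection{Higher derivatives and relative Langlands duality}
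The higher Gross--Zagier formula of Yun and Zhang \cite{YZ} expresses higher
central derivatives of an $L$-function over a function field as intersection
numbers on moduli of shtukas. Liu and Wang \cite{LW} placed formulas of this
kind within the relative Langlands duality of \cite{BZSV}. There an affine
$G$-variety $X$ has a local invariant, the loop-rotated Plancherel algebra
$\PL_{X,\hbar}$, and a global one, the period sheaf $\cP_X$. Each local class
acts on $\cP_X$ through a cohomological correspondence on the Hecke stack.
The derivatives come from commutation relations among these correspondences;
see also \cite{Wa,WW}.

\subsubsection{Automorphic commutator relations}
Let $a,b$ be local classes of types $V,W\in\mathrm{Rep}(\check G)$ and degrees
$d,e$. According to \cite[Conjecture~4.45]{LW}, the commutator of their global
correspondences is the correspondence of $\hbar^{-1}[a,b]$, pushed forward
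from the locus where the two legs meet. The conjecture is made under three
hypotheses, of which the last two form \cite[Assumption~4.43]{LW}.
\begin{enumerate}[label=(H\arabic*),start=0]
\item The variety $X$ is smooth.
\item Multiplication by $\hbar$ is injective on classes of type $V\otimes W$
and degree $d+e-2$.
\item The commutator $[a,b]$ is divisible by $\hbar$.
\end{enumerate}
Liu and Wang proved it under further vanishing conditions, for curves of genus
other than one \cite[Theorem~4.47]{LW}. Liu \cite{Liu} then proved it for all
curves under (H0)--(H2) alone. For hyperspherical $T^*X$, hypothesis (H1) is
claimed in \cite[Corollary~1.3]{PP}. We know that claim only through
\cite[Remark~2.2]{Liu}, and we do not use it.

In this paper we remove all three hypotheses.

\subsubsection{Singular varieties}
Hypothesis (H0) excludes periods of real interest. Chen and Venkatesh
\cite{CV} showed that the Rankin--Selberg integrals of Garrett and Ginzburg
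belong to dual pairs of singular cones. Their periods are formed with the
characteristic function of the integral points. We likewise use the constant
sheaf, rather than an intersection complex, when $X$ is singular.

\subsection{Notations and Settings}\label{ss:setting}

\subsubsection{Group and $G$-variety}
We fix a connected split reductive group $G$ over $\F_q$ and an affine scheme
$X$ of finite type over $\F_q$ with a left $G$-action. It may be singular,
reducible or non-reduced. We choose an equivariant closed embedding of $X$ in
a finite-dimensional representation $N$.

\subsubsection{Curve and coefficients}
The curve $C$ is smooth, projective and geometrically connected over $\F_q$.
The field $k$ is a finite extension of $\mathbb Q_\ell$ with $\ell\nmid q$.
All spaces are base changed to $\F=\overline{\F}_q$. We trivialize Tate
twists, so that $\sh n$ is the shift by $n$.

\subsubsection{Local special correspondences}
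For a finite-dimensional representation $V$ of the dual group $\check G$, put
\[
\PL^d(V)=\Hom^0_{\check G}(V\sh{-d},\PL_{X,\hbar}).
\]
A definition valid for all $X$ is given in \S\ref{ss:PL}. The graded space
$\PL^*(V)$ is a module over $k[\hbar]$, where $\deg\hbar=2$, and there are
products $\PL^d(V)\times\PL^e(W)\to\PL^{d+e}(V\otimes W)$.

\subsubsection{Period sheaf and Hecke functors}
Let $Z=\Bun_G^X$ be the stack of $G$-bundles $\cE$ on $C$ with a section of
$\cE\times^GX$. Write $\pi:Z\to\Bun_G$ for the projection and $\cP_X=\pi_!k$.
Let $\bH_V$ be the Hecke functor on $\Bun_G$ with kernel $\IC_V$, its leg being
integrated over $C$. For $I=[r]$ and $V^I=\boxtimes_iV^i$, cohomological
correspondences are maps
\[
\Corr_{\mathrm{Hk}^{\mathrm{glob}}_{G,I},\IC_{V^I}}(\cP_X,\cP_X\sh n)
=\Hom^0(\bH_{V^1}\cdots\bH_{V^r}\cP_X,\cP_X\sh n).
\]
Fusion and restriction to the diagonal of $C^2$ give natural transformations
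\[
\eta:\bH_V\bH_W\xrightarrow{\sim}\bH_W\bH_V,
\qquad
\res:\bH_V\bH_W\to\bH_{V\otimes W}.
\]

\subsubsection{Global correspondences}
A class $a\in\PL^d(V)$ gives a map $c(a):\bH_V\cP_X\to\cP_X\sh{d-2}$, recalled
in \S\ref{ss:global}. Classes $a^i\in\PL^{d_i}(V^i)$ give the composite
\[
c_{V^I}=c(a^1)\circ\bH_{V^1}c(a^2)\circ\cdots\circ
\bH_{V^1}\cdots\bH_{V^{r-1}}c(a^r),
\]
of degree $d_I-2r$, where $d_I=\sum_id_i$. For $x\in[r-1]$, we define
$c_{V^{I,\mathrm{sw}}}$ by exchanging the terms $x$ and $x+1$ of the sequence
and precomposing with $\eta$. The pushforward
$\Delta^{\mathrm{Hk}}_{x,x+1,!}$ is precomposition with $\res$ at these two
positions. Exchanges follow the Koszul sign rule (\S\ref{ss:signs}).

\subsection{Main results}

\begin{maintheorem}[Unconditional commutator relation]\label{thm:A}
For every affine $G$-scheme $X$ of finite type there are canonical bilinear
maps
\[
\{-,-\}:\PL^d(V)\times\PL^e(W)\to\PL^{d+e-2}(V\otimes W),
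\qquad \hbar\{a,b\}=[a,b],
\]
which do not depend on a curve and have the following property. For every
$C$, all classes $a^i\in\PL^{d_i}(V^i)$ and every $x\in[r-1]$,
\begin{equation*}\tag{A}\label{eq:A}
c_{V^I}-c_{V^{I,\mathrm{sw}}}=\Delta^{\mathrm{Hk}}_{x,x+1,!}\,c_{V^{[I]}},
\end{equation*}
where $c_{V^{[I]}}$ is attached to the sequence
$(a^1,\dots,a^{x-1},\{a^x,a^{x+1}\},a^{x+2},\dots,a^r)$.
\end{maintheorem}

Under (H1) the bracket is $\hbar^{-1}[a,b]$, so this contains the main theorem
of \cite{Liu}. For smooth $X$, hypothesis (H1) is itself a theorem.

\begin{maintheorem}[Freeness]\label{thm:B}
If $X$ is smooth, then $\PL^*(V)$ is a free $k[\hbar]$-module for every $V$.
Consequently \textup{(H1)} and \textup{(H2)} hold for every smooth affine
$G$-variety and all local classes.
\end{maintheorem}

The proof also gives the Hilbert series of $\PL^*(V)$; see
\eqref{eq:hilbert}. For singular $X$, freeness can fail, and an arbitrary
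quotient of $[a,b]$ by $\hbar$ cannot replace the bracket.

\begin{maintheorem}[Necessity of the bracket]\label{thm:C}
Let $G=\Gm$ act with weights $(2,1,1)$ on
\[
X=\{(y_0,y_1,y_2)\in\A^3: y_0y_1=y_0y_2=0\}.
\]
There are a character $V$ of $\check G$ and classes $u\in\PL^3(V)$ and
$w\in\PL^2(\mathbf 1)$ with
\[
\hbar u=0,\qquad [u,w]=0,\qquad \{u,w\}=-u\neq0.
\]
For the pair $(u,w)$, the left side of \eqref{eq:A} is nonzero on every curve
of genus one.
\end{maintheorem}

\subsection{Idea of the proof: formal gluing and a split excision sequence}

\subsubsection{The approach in \cite{Liu}}
Liu works over the stack of formal multidisks with two marked sections. The
two ordered products of $a$ and $b$ agree where the sections are disjoint. By
purity, their difference is a Gysin image from the collision divisor. Its
restriction to that divisor is $[a,b]$, and restriction after the Gysin map is
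multiplication by $\hbar$. Hypothesis (H0) is used to prove purity, and (H1) is
used to identify the Gysin preimage.

\subsubsection{New approach in this article}
A formal multidisk does not change when a marked section moves
infinitesimally. Hence the space of maps from multidisks to $X$ is a constant
family on every infinitesimal neighborhood of the collision divisor. \'Etale
cohomology with supports depends only on these neighborhoods, even for
non-noetherian schemes. This proves purity for every $X$.

Next, the K\"unneth formula shows that the correspondences on the disjoint
locus are built from exterior products of local classes. Ordered products
extend them across the divisor. The excision sequence therefore splits, and
the Gysin map is injective even when $\hbar$ is not. The bracket is the unique
Gysin preimage of the difference of the two ordered products.

For freeness we filter $\PL^*(V)$ by Schubert cells. The graded pieces may
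have odd or impure cohomology, so parity and weights do not force the
connecting maps to vanish. Instead we show that each connecting map is killed
by a monic polynomial in $\hbar$, and that such polynomials act injectively on
its target.

\subsubsection{Related ideas in the literature}
The stack of multidisks, its fusion isomorphism, the ordered products and the
use of excision are taken from \cite{Liu}. For smooth $X$, property (H2) can
already be read off from the argument of \cite[\S6]{Liu}. A bracket with
$\hbar\{a,b\}=[a,b]$ is what one expects from a rotation-equivariant
$E_3$-algebra \cite{BBBDN,Bu,BZSV}. We construct only the bracket, not such a
structure. Invariance under infinitesimal motions is the usual connection on a
factorization space \cite{BD}. The formal gluing theorem goes back to Fujiwara
and Gabber, and we use the version of Bhatt and Mathew \cite{BM}.

For linear $X$, the Schubert filtration and the resulting monopole formula
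appear in the work of Braverman, Finkelberg and Nakajima on Coulomb branches
\cite{BFN}, where parity suffices. Our proof that the strata are smooth adapts
an equivariant lifting argument from \cite{DG}, and our use of Euler classes
is a variant of the method of Atiyah and Bott \cite{AB}.

\subsection{Organization of the paper}
Sections~\ref{sec:conv} and~\ref{sec:multi} set up the sheaf theory and the
moduli spaces. Purity is proved in Section~\ref{sec:purity}.
Section~\ref{sec:hecke} constructs the ordered products for arbitrary $X$, and
Section~\ref{sec:univ} constructs the bracket. The three main theorems are
proved in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

\section{Notations and Conventions}\label{sec:conv}

\subsection{Sheaf theory}\label{ss:sheaves}
Arc spaces of singular schemes are not pro-smooth, so we specify the sheaf
theory. Let $O\subset k$ be the ring of integers, $\varpi$ a uniformizer and
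$\kappa=O/\varpi$. For a quasi-compact quasi-separated $\F$-scheme $S$ and an
\'etale stack $Y$, define stable $\infty$-categories
\[
D(S,O)=\lim_nD_{\mathrm{ctf}}(S,O/\varpi^n),
\qquad
D(Y,O)=\lim_{S\to Y,\ S\text{ affine}}D(S,O).
\]
Here $D_{\mathrm{ctf}}$ consists of constructible complexes of finite
Tor-dimension, and the second limit uses $*$-pullback. The category $D(Y)$ has
the same objects as $D(Y,O)$, with mapping complexes
\[
\RHom_Y(\cF,\cG)=\lim_{S\to Y}\RHom_{S,O}(\cF|_S,\cG|_S)[1/\ell].
\]
Its constant object is written $k$. If $Y$ is algebraic and locally of finite
type, $D(Y)$ is a full subcategory of the usual constructible category.

On other stacks we use only $*$-pullback, tensor product, and $!$-pushforward
along quasi-compact open immersions and representable proper maps of finite
presentation. These functors are defined on test schemes. They satisfy base
change, the projection formula and excision.

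A \emph{chart} of $Y$ is an affine morphism $U\to Y$ from an affine scheme
which has sections \'etale locally on every test scheme. The terms $U^m$ of
its \v Cech nerve are affine. By \'etale descent,
\begin{equation}\label{eq:tot}
\RHom_Y(\cF,\cG)=\operatorname{Tot}\RHom_{U^\bullet}(\cF,\cG)
\end{equation}
with coefficients $O$, $\kappa$ or $k$. The terms are uniformly bounded below,
so only finitely many of them affect a given cohomological degree. In
particular $\RHom_Y=\RHom_{Y,O}[1/\ell]$ when $Y$ has a chart. The complexes
$\RHom_{Y,O}$ are derived $\varpi$-complete.

\subsection{Formal gluing and the K\"unneth formula}

\begin{theorem}[{\cite[Corollary~1.17]{BM}}]\label{thm:BM}
Let $B'\to B$ be a map of commutative rings, and let $\tau\in B'$. Suppose that
$B'/\tau^m\to B/\tau^m$ is an isomorphism for all $m$. Then, for every torsion
abelian group $\Lambda$, pullback is an isomorphism
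\[
R\Gamma_{\{\tau=0\}}(\Spec B',\Lambda)\xrightarrow{\sim}
R\Gamma_{\{\tau=0\}}(\Spec B,\Lambda).
\]
\end{theorem}

\begin{lemma}\label{lem:kunneth}
Let $Y,Y'$ be stacks with charts, carrying constructible complexes $\cF,\cF'$
of $\kappa$-modules. Exterior product is an isomorphism
\[
\RHom_Y(\cF,\kappa)\otimes_\kappa\RHom_{Y'}(\cF',\kappa)
\xrightarrow{\sim}\RHom_{Y\times Y'}(\cF\boxtimes\cF',\kappa).
\]
\end{lemma}

\begin{proof}
Suppose first that $Y$ and $Y'$ are affine of finite type. Resolve $\cF$ and
$\cF'$ on the left by sheaves $f_!\kappa$, with $f$ affine and \'etale. This
reduces the claim to the K\"unneth formula for ordinary cohomology
\cite[Th.~finitude, Corollaire~1.11]{SGA45}. Passing to the limit gives the
claim for all affine schemes. In general, apply the affine case to the
products of the terms of the two \v Cech nerves, and use \eqref{eq:tot} in
each variable. The totalizations commute with $\otimes_\kappa$ because of the
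uniform lower bound.
\end{proof}

\subsection{Cycle classes}\label{ss:cycle}
Let $\sigma$ be a section of a vector bundle $\cV$ of rank $n$ on $Y$, and let
$i$ be the inclusion of its zero locus. Pulling back the class of the origin
along $Y\to[\A^n/\mathrm{GL}_n]$ gives a map
\[
\cl_\sigma:i_*k\sh{-2n}\to k.
\]
It is defined integrally, commutes with every pullback, and needs no
regularity of $\sigma$. Both $i^*\cl_\sigma$ and the composite
$k\sh{-2n}\to i_*k\sh{-2n}\to k$ are multiplication by the Euler class
$e(\cV)$.

\subsection{Signs}\label{ss:signs}
A map of degree $d$ with kernel $\IC_V$ is regarded as a map of degree zero
with kernel $\IC_V\sh{-d}$. Commutativity constraints are always those of the
shifted kernels. Thus all commutators, local and global, are graded
commutators, and no signs are displayed. We omit shifts when composing maps.

\section{Multidisks and Moduli Spaces}\label{sec:multi}

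\subsection{The classifying stack}
Let $D=\operatorname{Spf}\F[\![t]\!]$ and $\cM_1=B\Aut(D)$, where automorphisms
fix the origin. The class $\hbar$ is the first Chern class of the tangent line
at the origin. For $z_1,z_2$ in an $\F$-algebra $R$, the standard multidisk is
the formal spectrum of
\[
R[z]^\wedge_{(z-z_1)(z-z_2)},
\]
with marked sections $s_\nu=\{z=z_\nu\}$. The stack $\cM_2$ classifies formal
schemes with two marked sections that are \'etale locally of this form. We
call an affine morphism \emph{pro-smooth} if its base change to any affine
scheme is a cofiltered limit of smooth affine morphisms.

\begin{proposition}[{\cite[Proposition~4.1, Lemmas~4.2--4.4]{Liu}}]
\label{prop:M2}\leavevmode
\begin{enumerate}
\item The standard family defines a pro-smooth chart $\A^2\to\cM_2$.
\item The locus $s_1=s_2$ is an effective Cartier divisor $\Delta\simeq\cM_1$,
with equation $\tau=z_2-z_1$ on $\A^2$. Its normal bundle has first Chern
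class $\hbar$, and its complement is $\cM_1\times\cM_1$.
\item Formal completion defines maps $C^n\to\cM_n$ for $n=1,2$, and the
pullback of $\Delta$ to $C^2$ is the diagonal.
\end{enumerate}
\end{proposition}

\subsection{Spaces of sections}\label{ss:P}
For $n=1,2$, let $P_n$ classify an object of $\cM_n$, a $G$-bundle $\cE$ on
it, and a section $\xi$ of $\cE\times^GX$. Thus
$P_1=L^+X/(L^+G\rtimes\Aut(D))$, with chart $L^+X$.

Let $J_2$ be the scheme whose $R$-points are the triples
\[
(z_1,z_2,\xi),\qquad \xi\in X\bigl(R[z]^\wedge_{(z-z_1)(z-z_2)}\bigr).
\]
It is a limit of Weil restrictions of $X$ along finite free maps, so it is
affine. Since $G$ is smooth, a $G$-bundle on a multidisk is trivial \'etale
locally on the base, and its trivializations form a pro-smooth affine scheme.
Hence
\begin{equation}\label{eq:chart}
J_2\to P_2\times_{\cM_2}\A^2\to P_2
\end{equation}
is a chart, and both arrows are pro-smooth. The first arrow forgets a
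trivialization and the second a coordinate, so this holds for any $X$.

The divisor $\Delta$ and its complement pull back to
\[
i:P_1\hookrightarrow P_2,\qquad j:P_1\times P_1\hookrightarrow P_2.
\]
The canonical section of $\mathcal O(\Delta)$ gives $\cl:i_*k\sh{-2}\to k$.
Completion along $s_\nu$ gives maps $r_\nu:P_2\to P_1$. Each $r_\nu\circ i$ is
the identity, and $r_\nu\circ j$ is the $\nu$-th projection.

\section{Purity along the Collision Divisor}\label{sec:purity}

\begin{proposition}[Purity]\label{prop:purity}
For every $X$ and every $\cF\in D(P_1)$, composition with $\cl$ is an
isomorphism
\[
\RHom_{P_1}(\cF,k\sh{-2})\xrightarrow{\sim}\RHom_{P_2}(i_*\cF,k).
\]
\end{proposition}

\begin{proof}
Fix $\Lambda=O/\varpi^n$. Let $S$ be an affine $\F$-scheme with a function
$\tau$. Write $i_S$ and $j_S$ for the inclusions of $\{\tau=0\}$ and of its
complement. Call $S$ \emph{pure} if the map $\Lambda\sh{-2}\to i_S^!\Lambda$
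adjoint to $\cl_\tau$ is an isomorphism of complexes of \'etale sheaves.

\emph{Step 1: permanence properties.} We use three facts.
\begin{enumerate}[label=(\alph*)]
\item The scheme $S_0\times\A^1$, with $\tau$ the last coordinate, is pure for
every affine $S_0$.
\item If $g:S\to S'$ is pro-smooth and $S'$ is pure, then $S$ is pure.
\item If $g:S\to S'$ is an isomorphism modulo every power of $\tau$ and $S'$
is pure, then $S$ is pure.
\end{enumerate}
Fact (a) is relative purity for a smooth pair over an arbitrary base
\cite[Expos\'e~XVI, \S3]{SGA4}. Cycle classes commute with pullback, so for
(b) and (c) it suffices to show that the base change map
\begin{equation}\label{eq:bc}
g^*i_{S'}^!\Lambda\to i_S^!\Lambda
\end{equation}
is an isomorphism. In case (b), this holds because $Rj_{S',*}$ commutes with
smooth base change and with cofiltered limits of affine schemes.

In case (c), take a geometric point of $\{\tau=0\}$, and let $B'$ and $B$ be
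the strict henselizations of $S'$ and $S$ there. Strict henselization commutes
with quotients, so $B'/\tau^m\simeq B/\tau^m$ for all $m$. The stalk of
\eqref{eq:bc} is then the isomorphism of Theorem~\ref{thm:BM}.

\emph{Step 2: the scheme $J_2$ is pure.} Expansion in $t=z-z_1$ defines a map
\[
g:J_2\to L^+X\times\A^2
\]
over $\A^2$. Suppose that $\tau=z_2-z_1$ is nilpotent in $R$. Then the ideals
$(t)$ and $(t(t-\tau))$ define the same adic topology on $R[t]$, so the two
completions agree. Hence $g$ is bijective on $R$-points above $(z_1,z_2)$.
This says that $g$ is an isomorphism modulo every power of $\tau$. Its target
is pure by (a), so $J_2$ is pure by (c).

\emph{Step 3: descent.} Let $U^\bullet$ be the \v Cech nerve of
\eqref{eq:chart}. Each $U^m$ maps to $J_2$ by a finite composite of pro-smooth
maps, so it is pure by (b). The schemes $U^m\times_{P_2}P_1$ form the \v Cech
nerve of a chart of $P_1$. By adjunction, $\cl$ induces isomorphisms
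\[
\RHom_{U^m\times_{P_2}P_1}(\cF/\varpi^n,\Lambda\sh{-2})
\xrightarrow{\sim}\RHom_{U^m}(i_*\cF/\varpi^n,\Lambda)
\]
of $\Lambda$-linear mapping complexes. Take the limit over $n$, totalize over
$m$, and invert $\ell$.
\end{proof}

\section{Universal-local Hecke Correspondences}\label{sec:hecke}

The constructions in this section are those of \cite[\S5]{Liu}. We write them
on $P_n$, in a form that visibly applies to every $X$.

\subsection{Regular modifications}
Consider a disk or multidisk over $\Spec R$, with ring of functions
$\mathcal A$. Bundles and sections on it are the same as on
$\Spec\mathcal A$. A \emph{modification} $\cE\dashrightarrow\cE'$ at some of
the marked sections is an isomorphism over their complement in
$\Spec\mathcal A$. It carries a section $\xi$ of $\cE\times^GX$ to a section of
$\cE'\times^GX$ over that complement. If the latter extends to
$\Spec\mathcal A$, we say that $\xi$ is \emph{regular for} $\cE'$.

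Let $\cR$ classify a point $(\cE,\xi)$ of $P_1$ with a modification
$\cE\dashrightarrow\cE'$ such that $\xi$ is regular for $\cE'$. Over $P_2$,
define $\cR_1$, $\cR_2$ and $\cR_{12}$ in the same way, with modifications at
$s_1$, at $s_2$, and at both. Each of these stacks has two maps $p,p'$ to
$P_n$, which remember $(\cE,\xi)$ and $(\cE',\xi)$. Formal completion gives
maps $\epsilon_n:C^n\times Z\to P_n$.

\begin{lemma}\label{lem:BL}\leavevmode
\begin{enumerate}
\item For bounded modifications, regularity is a closed condition of finite
presentation. On bounded loci, $p$ is representable, proper and of finite
presentation.
\item We have $\cR_\nu\simeq P_2\times_{r_\nu,P_1,p}\cR$.
\item The base change of each map $p$ along $\epsilon_n$ is the stack defined
in the same way by bundles and sections on $C$. This identification is
compatible with $p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
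Let $f\in\mathcal A$ be a local equation for the sum of the relevant marked
sections. It is a non-zero-divisor. Let $\mathcal N'$ be the module of sections
of $\cE'\times^GN$. Boundedness gives $\xi\in f^{-m}\mathcal N'$ for a fixed
$m$. If $\xi\in\mathcal N'$, then $\xi$ satisfies the equations of $X$, because
it does so after inverting $f$. So regularity is the vanishing of the polar
part of $\xi$ in the finite projective $R$-module
$f^{-m}\mathcal N'/\mathcal N'$. Since bounded modifications of a given bundle
form a proper space of finite presentation, (1) follows.

By Beauville--Laszlo gluing \cite[\S1.4]{Zhu}, modifications of $\cE$ at a
divisor depend only on the completion of $\cE$ along that divisor. The polar
part of $\xi$ is also unchanged by completion. This proves (2) and (3).
\end{proof}

Trivializing $\cE$ and choosing a coordinate identifies modifications at one
section with points of the affine Grassmannian $\Gr$. We write $\IC_V$ for the
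Satake sheaf on $\Gr$, for its descent to the loop-rotated local Hecke stack,
and for all pullbacks. We fix an $O$-form of it, for instance a sum of integral
intersection complexes. Pushforwards are taken on its support. Define
\[
T_V\cG=p_!(\IC_V\otimes p'^*\cG)
\]
on $D(P_1)$ using $\cR$, and define $T_{V,\nu}$ on $D(P_2)$ by the same
formula using $\cR_\nu$. Put $\cF_V=T_Vk$. By Lemma~\ref{lem:BL}(2),
\begin{equation}\label{eq:spread}
T_{V,\nu}k\simeq r_\nu^*\cF_V.
\end{equation}

\subsection{The Plancherel algebra}\label{ss:PL}
We define
\[
\PL^d(V)=\Hom^0_{P_1}(\cF_V,k\sh d).
\]
Let $\delta_1$ be the pushforward of $k$ along the closed embedding of $P_1$ in
$LX/(L^+G\rtimes\Aut(D))$. By adjunction and base change,
$\PL^d(V)=\Hom^0(\IC_V*\delta_1,\delta_1\sh d)$, which is the usual
definition. For smooth $X$ this space is computed on a model of finite type
(\S\ref{ss:finite}), so it is the space used in \cite{LW,Liu}.

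Since $\IC_V*\IC_W=\IC_{V\otimes W}$, the complex $\cF_{V\otimes W}$ is pushed
forward from the stack of chains
$\cE_0\dashrightarrow\cE_1\dashrightarrow\cE_2$ with $\xi$ regular for $\cE_0$
and $\cE_2$. Restriction to the closed substack where $\xi$ is also regular
for $\cE_1$ is a map $\rho:\cF_{V\otimes W}\to T_VT_Wk$. The product is
\[
ab=a\circ T_V(b)\circ\rho.
\]
In $[a,b]=ab-ba$, the second term is moved to type $V\otimes W$ by the Satake
commutativity constraint. Our leftmost factor acts last. The opposite
convention reverses the local and global products simultaneously.

\subsection{Fusion and ordered products}
On the Hecke stack of modifications $\cE_0\dashrightarrow\cE_2$ at
$s_1\cup s_2$, let $K_{V,W}$ be the pushforward of $\IC_V\otimes\IC_W$ from the
stack of chains whose first step is at $s_1$ and whose second is at $s_2$.
Define $K_{W,V}$ using the other order. In both cases $V$ is attached to $s_1$
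and $W$ to $s_2$.

\begin{lemma}[{\cite[Lemma~5.1]{Liu}}]\label{lem:fusion}
There is a unique isomorphism $\eta:K_{V,W}\to K_{W,V}$ that equals the
factorization isomorphism where $s_1$ and $s_2$ are disjoint. It restricts to
the Satake commutativity constraint over $\Delta$, and it pulls back to the
usual fusion isomorphism over $C^2$.
\end{lemma}

This statement does not involve $X$. The map $\eta$ is constructed on models of
finite type, so it is a morphism in the sense of \S\ref{ss:sheaves}.

Using $p:\cR_{12}\to P_2$, put
\[
\cF_{V,W}=p_!K_{V,W},\qquad
\PL_2^d(V,W)=\Hom^0_{P_2}(\cF_{V,W},k\sh d).
\]
Restriction to the chains with $\xi$ regular for the middle bundle gives
\[
\rho_{12}:\cF_{V,W}\to T_{V,1}T_{W,2}k,\qquad
\rho_{21}:\cF_{V,W}\xrightarrow{p_!\eta}p_!K_{W,V}\to T_{W,2}T_{V,1}k.
\]
For $a\in\PL^d(V)$ and $b\in\PL^e(W)$, we use \eqref{eq:spread} to define two
elements of $\PL_2^{d+e}(V,W)$:
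\begin{equation}\label{eq:ordered}
a_1b_2=r_1^*a\circ T_{V,1}(r_2^*b)\circ\rho_{12},\qquad
b_2a_1=r_2^*b\circ T_{W,2}(r_1^*a)\circ\rho_{21}.
\end{equation}

\begin{lemma}\label{lem:restrict}\leavevmode
\begin{enumerate}
\item We have $i^*\cF_{V,W}=\cF_{V\otimes W}$ and $i^*(a_1b_2-b_2a_1)=[a,b]$.
\item We have $j^*\cF_{V,W}=\cF_V\boxtimes\cF_W$ and
$j^*(a_1b_2)=a\boxtimes b=j^*(b_2a_1)$. The assertions about $\cF_{V,W}$ and
$a_1b_2$ also hold with coefficients $O$ or $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the constructions commute with base change. Over $\Delta$, each of
$\cR_1,\cR_2,\cR_{12}$ becomes $\cR$. By Lemma~\ref{lem:fusion}, the formulas
\eqref{eq:ordered} then become the definitions of $ab$ and $ba$.

Over the complement, the multidisk is a disjoint union of two disks, and
$\cR_{12}=\cR\times\cR$. On each disk, the middle bundle of a chain equals one
of the outer bundles. So the restriction maps in $\rho_{12}$ and $\rho_{21}$
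are isomorphisms. The two products become
$(a\boxtimes1)\circ(1\boxtimes b)$ and $(1\boxtimes b)\circ(a\boxtimes1)$, and
both equal $a\boxtimes b$. The first of these does not involve $\eta$, so it is
valid for any of the coefficient rings.
\end{proof}

\section{The Universal-local Commutator Identity}\label{sec:univ}

For $u\in\PL^{d-2}(V\otimes W)$, let $\Gys(u)\in\PL^d_2(V,W)$ be the composite
\begin{equation}\label{eq:gys}
\cF_{V,W}\to i_*i^*\cF_{V,W}=i_*\cF_{V\otimes W}
\xrightarrow{i_*u}i_*k\sh{d-2}\xrightarrow{\cl}k\sh d.
\end{equation}
By \S\ref{ss:cycle} and Proposition~\ref{prop:M2}(2), for such $u$ and for
$v\in\PL_2^*(V,W)$,
\begin{equation}\label{eq:self}
i^*\Gys(u)=\hbar u,\qquad \Gys(i^*v)=c_1(\mathcal O(\Delta))\,v.
\end{equation}

\begin{theorem}\label{thm:exact}
For every $X$, $V$, $W$ and $d$, the following sequence is exact:
\[
0\to\PL^{d-2}(V\otimes W)\xrightarrow{\Gys}\PL^d_2(V,W)\xrightarrow{j^*}
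\Hom^0_{P_1\times P_1}(\cF_V\boxtimes\cF_W,k\sh d)\to0.
\]
\end{theorem}

\begin{proof}
Apply $\RHom(-,k)$ to the triangle
$j_!j^*\cF_{V,W}\to\cF_{V,W}\to i_*i^*\cF_{V,W}$. By
Proposition~\ref{prop:purity}, the maps in the statement form a long exact
sequence as $d$ varies. It remains to show that $j^*$ is surjective in every
degree.

Consider the derived $\varpi$-complete complexes
\begin{align*}
A_V&=\RHom_{P_1,O}(\cF_V,O),&
A_{V,W}&=\RHom_{P_2,O}(\cF_{V,W},O),\\
A_W&=\RHom_{P_1,O}(\cF_W,O),&
A^\circ&=\RHom_{P_1\times P_1,O}(\cF_V\boxtimes\cF_W,O).
\end{align*}
The first formula in \eqref{eq:ordered} uses only $O$-linear exact functors,
composition, and the integral map $\rho_{12}$. It therefore defines a map of
complexes $A_V\otimes^L_OA_W\to A_{V,W}$. Since the target is complete, this
extends to the derived completion:
\[
\mu:A_V\mathbin{\widehat\otimes}^L_OA_W\to A_{V,W}.
\]
Derived reduction modulo $\varpi$ gives the same construction with
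coefficients $\kappa$. By Lemma~\ref{lem:restrict}(2), the reduction of
$j^*\circ\mu$ is the exterior product map, which is an isomorphism by
Lemma~\ref{lem:kunneth}. By the derived Nakayama lemma, $j^*\circ\mu$ is an
isomorphism. Thus $j^*:A_{V,W}\to A^\circ$ has a section. Taking cohomology and
inverting $\ell$ gives the required surjectivity.
\end{proof}

By Lemma~\ref{lem:restrict}(2), the difference $a_1b_2-b_2a_1$ lies in the
kernel of $j^*$. Theorem~\ref{thm:exact} therefore justifies the following
definition.

\begin{definition}\label{def:bracket}
The \emph{bracket} of $a\in\PL^d(V)$ and $b\in\PL^e(W)$ is the unique class
$\{a,b\}\in\PL^{d+e-2}(V\otimes W)$ satisfying
\begin{equation}\label{eq:univ}
a_1b_2-b_2a_1=\Gys\{a,b\}.
\end{equation}
\end{definition}

The bracket is bilinear by uniqueness. Applying $i^*$ to \eqref{eq:univ}, and
using Lemma~\ref{lem:restrict}(1) and \eqref{eq:self}, we obtain
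\begin{equation}\label{eq:BD}
\hbar\{a,b\}=[a,b].
\end{equation}

\section{Proof of Main Theorem~\ref{thm:A}}\label{sec:A}

\subsection{From local to global}\label{ss:global}
The construction of \cite[Definition~4.41]{LW} pulls a local correspondence
back to the curve and pushes it forward along $\pi$. We write it out for
arbitrary $X$. The global stacks involved are locally of finite type once the
modifications are bounded.

Let $\pr:C^n\times Z\to Z$ be the projection. For a map $v:\cF\to k\sh d$ on
$P_n$, the trace map of $C^n$ gives
\[
\widetilde v:\pr_!\epsilon_n^*\cF\xrightarrow{\pr_!\epsilon_n^*v}
\pr_!k\sh d\xrightarrow{\mathrm{tr}}k\sh{d-2n}
\qquad\text{on }Z.
\]
Let $\cR^{\mathrm{glob}}$ classify a point of $C$, a modification
$\cE_0\dashrightarrow\cE_1$ at that point, and a section $\xi$ regular for both
bundles. Its two maps to $Z$ and the kernel $\IC_V$ define a functor $\bT_V$ on
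sheaves on $Z$, by the formula used for $T_V$. By Lemma~\ref{lem:BL}(3),
$\bT_Vk=\pr_!\epsilon_1^*\cF_V$.

By base change, $\bH_V\pi_!\cG$ is pushed forward from the stack of
$(\cE_0\dashrightarrow\cE_1,\xi)$ with $\xi$ regular for $\cE_1$ only.
Restriction to the closed substack $\cR^{\mathrm{glob}}$ is a natural
transformation $\theta_V:\bH_V\pi_!\to\pi_!\bT_V$. For $a\in\PL^d(V)$, the
global correspondence is
\[
c(a)=\pi_!\widetilde a\circ\theta_V:\bH_V\cP_X\to\cP_X\sh{d-2}.
\]
Similarly, $\bH_V\bH_W\cP_X$ is pushed forward from the stack of two-step
chains with $\xi$ regular for $\cE_2$. Restriction to the locus where $\xi$ is
also regular for $\cE_0$ gives
$\theta_{V,W}:\bH_V\bH_W\cP_X\to\pi_!\pr_!\epsilon_2^*\cF_{V,W}$. For
$v\in\PL^d_2(V,W)$, put
\[
c_2(v)=\pi_!\widetilde v\circ\theta_{V,W}:\bH_V\bH_W\cP_X\to\cP_X\sh{d-4}.
\]

\begin{lemma}\label{lem:glob}
For classes $a,b,u$ of types $V$, $W$, $V\otimes W$,
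\begin{align*}
c_2(a_1b_2)&=c(a)\circ\bH_Vc(b),\\
c_2(b_2a_1)&=c(b)\circ\bH_Wc(a)\circ\eta,\\
c_2(\Gys u)&=c(u)\circ\res.
\end{align*}
\end{lemma}

\begin{proof}
Naturality of $\theta_V$ with respect to $\widetilde b$ gives
\begin{equation}\label{eq:comp}
c(a)\circ\bH_Vc(b)
=\pi_!(\widetilde a\circ\bT_V\widetilde b)\circ\theta_V\circ\bH_V\theta_W.
\end{equation}
On the stack of chains, $\theta_V\circ\bH_V\theta_W$ restricts first to the
locus where $\xi$ is regular for $\cE_1$, and then to the locus where it is
also regular for $\cE_0$. Imposing the two conditions in the other order gives
the same map:
\[
\theta_V\circ\bH_V\theta_W
=\pi_!\pr_!\epsilon_2^*\rho_{12}\circ\theta_{V,W}.
\]
By Lemma~\ref{lem:BL}(3), the pullback of $\cR_1$ to $C^2\times Z$ is
$\cR^{\mathrm{glob}}\times C$, the last factor being the second leg. Its Hecke
functor thus commutes with integration over the second leg and with the
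corresponding trace map. The trace of $C^2$ is the composite of the traces of
its factors, so
\[
\widetilde{a_1b_2}
=\widetilde a\circ\bT_V\widetilde b\circ\pr_!\epsilon_2^*\rho_{12}.
\]
Substituting these two identities in \eqref{eq:comp} proves the first formula.

For the second formula, exchange the legs in this argument. The restriction
map $\theta_{V,W}$ is natural in the kernel, so it commutes with $\eta$. By
Lemma~\ref{lem:fusion}, the pullback of $\eta$ is the global fusion
isomorphism.

For the third, pull back \eqref{eq:gys} along $\epsilon_2$. By
Proposition~\ref{prop:M2}(3), its first arrow becomes restriction to the
diagonal of $C^2$. After $\theta_{V,W}$, this gives
$\theta_{V\otimes W}\circ\res$, since both composites restrict to the same
closed substack. The second arrow becomes $\epsilon_1^*u$. The last becomes the
cycle class of the diagonal, whose composite with the trace of $C^2$ is the
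trace of $C$.
\end{proof}

\subsection{Conclusion}
We use the bracket of Definition~\ref{def:bracket}, which satisfies
\eqref{eq:BD}. Apply the linear map $c_2$ to \eqref{eq:univ}. By
Lemma~\ref{lem:glob},
\begin{equation}\label{eq:two}
c(a)\circ\bH_Vc(b)-c(b)\circ\bH_Wc(a)\circ\eta=c(\{a,b\})\circ\res.
\end{equation}
This is \eqref{eq:A} for $r=2$.

For general $r$, let $c_<:\bH_<\cP_X\to\cP_X$ and $c_>:\bH_>\cP_X\to\cP_X$ be
the composites attached to the legs before $x$ and after $x+1$. Take
$(a,b)=(a^x,a^{x+1})$ in \eqref{eq:two}, and replace each of its three terms
$\phi$ by
\[
c_<\circ\bH_<(\phi)\circ\bH_<\bH_{V^x}\bH_{V^{x+1}}(c_>).
\]
The natural transformations $\eta$ and $\res$ commute with $c_>$. The three
terms therefore become $c_{V^I}$, $c_{V^{I,\mathrm{sw}}}$ and
$\Delta^{\mathrm{Hk}}_{x,x+1,!}c_{V^{[I]}}$. This proves Main
Theorem~\ref{thm:A}.\qed

\section{Proof of Main Theorem~\ref{thm:B}}\label{sec:B}

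In this section $X$ is smooth. Put $G'=G\times\Gm$, with $\Gm$ acting by loop
rotation, and $H_G=H^*(BG,k)$. Then $H^*(BG',k)=H_G[\hbar]$.

\subsection{A model of finite type}\label{ss:finite}
Let $\Gr_V\subset\Gr$ be the support of $\IC_V$. Choose $m\geq1$ such that
$g^{-1}$ has a pole of order at most $m$ on $N$ whenever $gL^+G\in\Gr_V$. Let
$J$ be the smooth affine scheme with $J(R)=X(R[t]/t^m)$. Whether $g^{-1}\xi$ is
regular depends only on $\xi$ modulo $t^m$. This condition defines a
$G'$-stable closed subscheme
\[
Q\subset J\times\Gr_V,
\]
with projections $p:Q\to J$ and $f:Q\to\Gr_V$.

The maps $L^+X\to J$ and $[L^+X/G']\to P_1$ are limits of towers of affine
space bundles. Pullback along them is fully faithful, by homotopy invariance.
Hence
\begin{equation}\label{eq:finite}
\PL^*(V)=\Hom^*_{G'}(p_!f^*\IC_V,k_J).
\end{equation}

\subsection{The strata}
Let $\lambda$ be a dominant coweight whose Schubert cell $\Gr_\lambda$ lies in
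$\Gr_V$. Put $d_\lambda=\dim\Gr_\lambda$ and $Q_\lambda=f^{-1}(\Gr_\lambda)$.
Write $L_\lambda\subset G$ for the centralizer of $\lambda$ and
$X^\lambda\subset X$ for its fixed locus. For a connected component $Y$ of
$X^\lambda$, set
\[
c_Y=\sum_\alpha\max(n_\alpha,0),
\]
where the $n_\alpha$ are the weights of $\lambda$ on the tangent space of $X$
at a point of $Y$, counted with multiplicity.

\begin{lemma}\label{lem:strata}\leavevmode
\begin{enumerate}
\item The scheme $Q_\lambda$ is smooth.
\item Its fixed locus $Q_\lambda^0$ under loop rotation is smooth and closed in
$Q$, and restriction gives
\[
H^*_{G'}(Q_\lambda)\simeq H^*_G(Q^0_\lambda)[\hbar]
\simeq H^*_{L_\lambda}(X^\lambda)[\hbar].
\]
\item The connected components of $Q_\lambda$ correspond to those of
$X^\lambda$. On the component corresponding to $Y$, the local dimensions
satisfy $\dim Q_\lambda-\dim J=d_\lambda-c_Y$.
\end{enumerate}
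\end{lemma}

\begin{proof}
\textbf{Proof of (1).} The group $L^+G$ acts transitively on $\Gr_\lambda$. So
it suffices to treat the fiber $J_\lambda\subset J$ over $t^\lambda$. Grade
$A=\mathcal O(X)$ by declaring $\varphi\in A_n$ when
$\varphi(\lambda(c)x)=c^n\varphi(x)$. For an arc $\xi:A\to R[\![t]\!]$, the loop
$t^{-\lambda}\xi$ is regular exactly when $\xi(A_n)\subset t^nR[\![t]\!]$ for all
$n>0$. Such arcs are the same as graded homomorphisms
\[
A\to B(R):=\bigoplus_{n\in\mathbb Z}t^{\max(n,0)}R[\![t]\!]\,y^n
\subset R[\![t]\!][y^{\pm1}].
\]

Let $R\to R'$ be a surjection with square-zero kernel. Then $B(R)\to B(R')$ is
a graded surjection whose kernel $\mathfrak a$ has square zero. An $R'$-point
of $J_\lambda$ extends to an arc, because $X$ is smooth. It thus gives a graded
homomorphism $A\to B(R')$. By smoothness again, this lifts to a homomorphism
$\psi:A\to B(R)$, possibly not graded.

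For $\varphi\in A_n$, let $\psi'(\varphi)$ be the component of degree $n$ of
$\psi(\varphi)$. The other components lie in $\mathfrak a$. Since
$\mathfrak a^2=0$, the map $\psi'$ is multiplicative, so it is a graded lift.
Truncating the corresponding arc lifts the original point to $J_\lambda(R)$.
Thus $J_\lambda$ is formally smooth and of finite type, hence smooth.

\textbf{Proof of (2).} The fixed locus of a torus on a smooth scheme is smooth.
Loop rotation $t\mapsto ct$ extends to an action of the multiplicative monoid
$\A^1$ on $J$ and on $\Gr_\lambda$. The element $0$ retracts these onto $X$ and
onto the flag variety $Gt^\lambda=G/\Pi$, where $\Pi$ is a parabolic subgroup
with Levi factor $L_\lambda$. The closed $\Gm$-stable subscheme $Q_\lambda$ of
$J\times\Gr_\lambda$ is stable under the monoid. So it contracts onto
\[
Q^0_\lambda=Q\cap(X\times Gt^\lambda),
\]
which is closed in $Q$ because $G/\Pi$ is projective. The contraction gives the
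first isomorphism.

We have $Q^0_\lambda=G\times^\Pi X_\lambda$, where $X_\lambda\subset X$ is the
closed locus on which $\lim_{c\to0}\lambda(c)^{-1}x$ exists. This locus
contracts $L_\lambda$-equivariantly onto $X^\lambda$, which gives the second
isomorphism.

\textbf{Proof of (3).} The two contractions identify the sets of connected
components. At a constant jet $x\in Y$, the tangent space of $J_\lambda$
consists of the $v\in T_xX\otimes\F[t]/t^m$ for which $t^{-\lambda}v$ has no
pole. It has codimension $c_Y$ in the tangent space of $J$.
\end{proof}

\subsection{Vanishing of the connecting maps}
For a $G'$-stable locally closed subset $S\subset Q$, define the graded
$H_G[\hbar]$-module
\[
E(S)=\Hom^*_{G'}\bigl((p|_S)_!(f^*\IC_V|_S),k_J\bigr).
\]
By \eqref{eq:finite}, $E(Q)=\PL^*(V)$. For a closed $G'$-stable $S'\subset S$,
excision gives a long exact sequence of $H_G[\hbar]$-modules
\[
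\cdots\to E(S')\to E(S)\to E(S\setminus S')\xrightarrow{\partial}E(S')[1]
\to\cdots.
\]
Call an $H_G[\hbar]$-module \emph{extended} if it has the form $M[\hbar]$ for a
graded $H_G$-module $M$. An extended module is free over $k[\hbar]$. Every
monic polynomial in $H_G[\hbar]$ acts injectively on it, as one sees from
leading coefficients.

\begin{lemma}\label{lem:monic}
The module $E(Q_\lambda)$ is extended. The cokernel of
$E(Q_\lambda^0)\to E(Q_\lambda)$ is killed by a monic polynomial in
$H_G[\hbar]$.
\end{lemma}

\begin{proof}
The cohomology sheaves of $\IC_V|_{\Gr_\lambda}$ are constant and lie in
degrees of a single parity \cite{Lu}. Moreover $H^*_{G'}(\Gr_\lambda)$ vanishes
in odd degrees. Hence $\IC_V|_{\Gr_\lambda}$ is equivariantly the direct sum of
its shifted cohomology sheaves.

Both $Q_\lambda$ and $J$ are smooth. So $(p|_{Q_\lambda})^!k$ is
$k\sh{2d_\lambda-2c_Y}$ on the component corresponding to $Y$.
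Lemma~\ref{lem:strata} now gives
\begin{equation}\label{eq:piece}
E(Q_\lambda)\simeq\bigoplus_{n}\ \bigoplus_{Y\in\pi_0(X^\lambda)}
\mathcal H^{-n}(\IC_V)_{t^\lambda}^\vee\otimes
H^{*-n+2d_\lambda-2c_Y}_{L_\lambda}(Y)\otimes k[\hbar].
\end{equation}
This module is extended.

The same computation applies to the smooth scheme $Q_\lambda^0$. It identifies
$E(Q_\lambda^0)\to E(Q_\lambda)$, up to shifts, with a finite sum of copies of
the Gysin map $H^*_{G'}(Q^0_\lambda)\to H^*_{G'}(Q_\lambda)$. Put
$M=H^*_G(Q^0_\lambda)$. By Lemma~\ref{lem:strata}(2) and the self-intersection
formula, this Gysin map is multiplication on $M[\hbar]$ by the Euler class $e$
of the normal bundle.

All weights of loop rotation on the normal bundle are nonzero. So on each
component, $e$ is a nonzero scalar times a monic polynomial in $\hbar$. It
follows that $M[\hbar]/e$ is finitely generated over $M$. The ring $H_G$ is
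noetherian, and $M$ is finitely generated over it by the Leray spectral
sequence. Thus $M[\hbar]/e$ is a finitely generated $H_G$-module. The
Cayley--Hamilton theorem for multiplication by $\hbar$ supplies the required
polynomial.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
Add the strata one at a time, in an order refining the closure order on
Schubert cells. We show by induction that for each resulting closed subset
$S\subset Q$, the module $E(S)$ has a finite filtration with graded pieces
$E(Q_\lambda)$, for $Q_\lambda\subset S$.

Suppose that $S=S'\sqcup Q_\lambda$, with $S'$ closed. Since $Q^0_\lambda$ is
closed in $S$, the map $E(Q^0_\lambda)\to E(Q_\lambda)$ factors through $E(S)$.
The connecting map $\partial$ therefore vanishes on its image. By
Lemma~\ref{lem:monic}, a monic polynomial kills the image of $\partial$. By
induction, $E(S')$ is filtered by extended modules, so this polynomial acts
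injectively on $E(S')$. Hence $\partial=0$, which completes the induction.

Thus $\PL^*(V)$ is a finite iterated extension of free $k[\hbar]$-modules, and
it is free. This gives (H1), and \eqref{eq:BD} gives (H2).
\end{proof}

Summing \eqref{eq:piece} over $\lambda$ gives the Hilbert series:
\begin{multline}\label{eq:hilbert}
\sum_d\dim\PL^d(V)\,\zeta^d
=\frac1{1-\zeta^2}\sum_{\lambda\text{ dominant}}
\Bigl(\sum_n\dim\mathcal H^{-n}(\IC_V)_{t^\lambda}\,\zeta^n\Bigr)\\
\times\sum_{Y\in\pi_0(X^\lambda)}\zeta^{2c_Y-2d_\lambda}
\sum_n\dim H^n_{L_\lambda}(Y)\,\zeta^n.
\end{multline}

\section{Proof of Main Theorem~\ref{thm:C}}\label{sec:C}

Let $G$ and $X$ be as in Main Theorem~\ref{thm:C}. A point of $P_1$ is a disk
with marked section $s$, a line bundle $L$, and sections $y_0$ of $L^2$ and
$y_1,y_2$ of $L$, such that $y_0y_1=y_0y_2=0$. Let $V$ be the character
corresponding to the modification $L\dashrightarrow L(-s)$. Put
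\[
w=c_1(s^*L)\in H^2(P_1)=\PL^2(\mathbf 1).
\]

\subsection{A torsion class}
Consider the rank two bundles $\cV_1=L^2/L^2(-2s)$ and
$\cV_2=(s^*L)^{\oplus2}$ on $P_1$. They have sections $\sigma_1$ and
$\sigma_2$, induced by $y_0$ and by $(y_1,y_2)$. Their Euler classes are
\[
e(\cV_1)=2w(2w-\hbar),\qquad e(\cV_2)=w^2.
\]
Put $S_1=\{\sigma_2=0\}$, $S_2=\{\sigma_1=0\}$ and $S_{12}=S_1\cap S_2$. The
section is regular for $L(-s)$ exactly on $S_{12}$, so $\cF_V=k_{S_{12}}$.

A power series ring over a field is a domain. Hence every point of $P_1$ has
$y_0=0$ or $y_1=y_2=0$, and $S_1\cup S_2$ covers $P_1$. We obtain a
Mayer--Vietoris triangle
\[
k\to k_{S_1}\oplus k_{S_2}\to k_{S_{12}}\xrightarrow{\beta}k\sh1,
\qquad \beta\in\PL^1(V).
\]
The zero locus of $\sigma_\nu$ on $S_\nu$ is $S_{12}$. By \S\ref{ss:cycle},
multiplication by $e(\cV_\nu)$ on $k_{S_{12}}$ factors through the restriction
map $k_{S_\nu}\to k_{S_{12}}$. Hence $e(\cV_\nu)\beta=0$ for $\nu=1,2$. Since
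$2\hbar w=4e(\cV_2)-e(\cV_1)$, the class
\[
u=w\beta\in\PL^3(V)
\]
satisfies $\hbar u=0$.

\subsection{The bracket}
For $W=\mathbf 1$ we have $\cF_{V,\mathbf 1}=r_1^*\cF_V$, and $\eta$ is the
identity. In $u_1w_2$ the class $w$ is evaluated on the modified bundle, and in
$w_2u_1$ on the original one:
\[
u_1w_2=c_1\bigl(s_2^*L(-s_1)\bigr)\,r_1^*u,\qquad
w_2u_1=c_1(s_2^*L)\,r_1^*u.
\]
Since $s_2^*\mathcal O(s_1)=\mathcal O(\Delta)$, formula \eqref{eq:self} gives
\[
u_1w_2-w_2u_1=-c_1(\mathcal O(\Delta))\,r_1^*u=-\Gys(u).
\]
Therefore $\{u,w\}=-u$ and $[u,w]=-\hbar u=0$.

\subsection{Global non-vanishing}
Let $C$ have genus one. By \eqref{eq:two}, the global commutator is
$-c(u)\circ\res$. The map $\res:\bH_V\bH_{\mathbf 1}\cP_X\to\bH_V\cP_X$ has a
right inverse, given by pullback along the first projection $C^2\to C$. So it
suffices to prove $c(u)\neq0$, which also gives $u\neq0$.

Every section regular for $L(-s)$ is regular for $L$, so $\theta_V$ is an
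isomorphism. Thus $c(u)$ is adjoint, under the projection
$C\times\Bun_G\to\Bun_G$, to the map $(\mathrm{id}\times\pi)_!\epsilon_1^*u$. We
show that the latter is nonzero after pullback to one point of
$C\times\Bun_G$.

Choose $c\in C(\F)$ and a line bundle $L$ of degree two. Together with the
automorphisms of $L$, they give a map $B\Gm\to C\times\Bun_G$, and
$H^*(B\Gm)=k[w]$. The reduced fiber of $\pi$ over $L$ is the union of
\[
E_1=H^0(C,L^2)\quad\text{and}\quad E_2=H^0(C,L)^{\oplus2}.
\]
These are four-dimensional spaces meeting at the origin. The preimage of
$S_{12}$ is the union of the two-dimensional subspaces
\[
E_1'=H^0(C,L^2(-2c))\quad\text{and}\quad E_2'=H^0(C,L(-c))^{\oplus2}.
\]

For a $\Gm$-scheme $Y$, let $H_c(Y)$ be the cohomology of the $!$-pushforward
of $k$ along $[Y/\Gm]\to B\Gm$. If $Y$ is an $n$-dimensional representation with
nonzero weights, restriction to the origin $H_c(Y)\to k[w]$ has image
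$w^nk[w]$. The Mayer--Vietoris sequences therefore have two consequences.
\begin{enumerate}
\item Some class $\gamma\in H_c(E_1'\cup E_2')$ restricts to $w^2$ at the
origin.
\item The connecting map $\beta':k[w]\to H_c(E_1\cup E_2)[1]$ has kernel
$w^4k[w]$.
\end{enumerate}
Each $E_\nu$ maps into $S_\nu$. By naturality of the Mayer--Vietoris triangle,
the map induced by $\beta$ on $H_c$ is restriction to the origin followed by
$\beta'$. Hence $u$ sends $\gamma$ to $\beta'(w^3)$, which is nonzero by (2).
This proves Main Theorem~\ref{thm:C}.\qed

\end{document}
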